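\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\rk{\mathrm{rk}}
\newcommand\cl{\mathrm{cl}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\spn[1]{\langle #1\rangle}

\title{Power savings for sets and cliques with prescribed intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(n,k,L)$ be the largest number of $k$-subsets of an $n$-set whose pairwise intersections have sizes in $L$. We prove that $m(n,13,\{0,1,3\})=O(n^{3-\varepsilon})$ for some $\varepsilon>0$, even though Steiner triple systems of order 13 exist. This settles the first undecided case of the question of when $m(n,k,\{0,1,3\})$ is cubic. We also show that for every rational $\alpha>1$ and every integer $r\ge\alpha$, some pair $(k,L)$ of rank $r$ has $m(n,k,L)=\Theta(n^\alpha)$. Both results extend to counting cliques in graphs.
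\end{abstract}

\section{Introduction}

A family of sets is \textit{$L$-intersecting} if the intersection of any two distinct members has size in $L$. For $L\subseteq\{0,\dots,k-1\}$, let $m(n,k,L)$ be the largest size of an $L$-intersecting family of $k$-subsets of $[n]=\{1,\dots,n\}$. Estimating this function for fixed $k$ and $L$ is a classical problem of extremal set theory. Deza, Erd\H os and Frankl \cite{DEF} proved that $m(n,k,L)=O(n^{|L|})$. If $m(n,k,L)=\Theta(n^\alpha)$, then $\alpha$ is called the \textit{exponent} of $(k,L)$. Frankl \cite{F86} showed that every rational $\alpha\ge1$ is an exponent. More background can be found in the surveys \cite{FT,K}.

The problem has a counterpart for graphs. The \textit{generalized book} $B_{k,s}$ is the union of two $k$-cliques with exactly $s$ common vertices. Put $\cB(k,L)=\{B_{k,s}: 0\le s<k,\ s\notin L\}$, and let $\ex(n,K_k,\cB(k,L))$ be the largest number of $k$-cliques in an $n$-vertex graph that contains no member of $\cB(k,L)$. The $k$-cliques of such a graph form an $L$-intersecting family, so
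\begin{equation}\label{bridge}
\ex(n,K_k,\cB(k,L))\le m(n,k,L).
\end{equation}
Gerbner and Patk\'os \cite{GP} combined this point of view with the delta-system results of Frankl and F\"uredi \cite{FF} and with stability arguments to count cliques when one book is forbidden. General $L$ was first considered by Helliar and Liu \cite{HL}. For $2\le|L|<k$, Zhao and Zhang \cite{ZZ} proved that the left hand side of (\ref{bridge}) is $o(n^{|L|})$ unless $L\cup\{k\}$ is an arithmetic progression. This cannot be improved by a power of $n$ in general, as Gowers and Janzer \cite{GJ} gave the lower bound $n^{|L|-o(1)}$ for $L=\{0,1,\dots,t\}$.

The main general upper bound is due to F\"uredi \cite{Fu}. A \textit{$(k,L)$-closure system} is a family $\cI$ of subsets of $[k]$ that is closed under intersection, contains $[k]$, and whose other members have sizes in $L$. Its members are the \textit{closed} sets, and $\cl(A)$ is the smallest closed set containing $A$. The \textit{rank} of $\cI$ is the least size of a set $A$ with $\cl(A)=[k]$, and $\rk(k,L)$ is the largest rank of a $(k,L)$-closure system. F\"uredi proved that $m(n,k,L)=O(n^{\rk(k,L)})$. In this paper we investigate how far from the truth this bound can be.

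Consider first $L=\{0,1,3\}$ and $k>3$, an instance of the problem of three intersection sizes studied by Frankl \cite{F84}. The rank is 3 if there is a Steiner triple system of order $k$, that is, if $k\equiv1,3\pmod 6$. Otherwise it is at most 2. Linear constructions based on the Fano plane and on the affine plane of order 3 show that $m(n,k,\{0,1,3\})=\Theta(n^3)$ for $k=7$ and $k=9$. The exponents of all pairs with $k\le12$ were found by Frankl, Ota and Tokushige \cite{FOT} and Tokushige \cite{T}. For the next value $k=13$, a construction of R\"odl and Tengan \cite{RT} gives a superquadratic lower bound, but to our knowledge it has remained open whether the growth is cubic. Recently Kupavskii and Terekhov \cite{KT} connected such questions with almost entropic matroids. It has been conjectured that $m(n,k,L)=n^{|L|-o(1)}$ whenever $\rk(k,L)=|L|$. See Shimizu and Tokushige \cite{ST}, who study this for the large Witt design by means of entropy.

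For arbitrary $L$, F\"uredi \cite{Fu} conjectured that $m(n,k,L)=\Omega(n^{\rk(k,L)-1+\varepsilon})$ for some $\varepsilon>0$, and he proved that the growth is at least $n^{1+\varepsilon}$ if the rank is at least 2. The analogue of the conjecture for a single closure system is false \cite{KT}. The conjecture itself was disproved in \cite{C}, by examples in which the difference between the rank and the exponent is unbounded.

Our main result decides the case $k=13$.

\begin{thm}\label{thirteen}
There is an $\varepsilon>0$ such that
\[m(n,13,\{0,1,3\})=O(n^{3-\varepsilon}).\]
On the other hand, $m(n,13,\{0,1,3\})=\Omega(n^{13/6})$.
\end{thm}

Thus a Steiner system does not guarantee $n^{|L|-o(1)}$ sets, even for triple systems. The new part of the theorem is the upper bound. We do not compute $\varepsilon$, and the exact growth rate remains open. By (\ref{bridge}), the theorem gives a power saving over the bound $o(n^3)$ of \cite{ZZ} for $\ex(n,K_{13},\cB(13,\{0,1,3\}))$. Applied to the members through each vertex, it also gives $m(n,14,\{0,1,2,4\})=O(n^{4-\varepsilon})$, although Steiner quadruple systems of order 14 exist.

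Our second result determines which ranks are compatible with a given rational exponent.

\begin{thm}\label{pairs}
For every rational $\alpha>1$ and every integer $r\ge\alpha$, there are $k$ and $L$ such that $\rk(k,L)=r$ and both $m(n,k,L)$ and $\ex(n,K_k,\cB(k,L))$ are $\Theta(n^\alpha)$.
\end{thm}

The condition $r\ge\alpha$ is necessary by F\"uredi's bound. The theorem shows that the exponent can be arbitrarily close to 1 while the rank is arbitrarily large. So no function of the rank gives a lower bound on the exponent beyond F\"uredi's result that it exceeds 1.

We derive Theorem \ref{pairs} from a more general statement. Let $\cS$ be a family of sets with union $[p]$. Its \textit{covering number} $\rho(\cS)$ is the least number of members with union $[p]$. Its \textit{fractional covering number} $\rho^*(\cS)$ is the least total weight of a nonnegative weighting of $\cS$ in which the members containing any given $i\in[p]$ have total weight at least 1.

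\begin{thm}\label{cover}
For every such family $\cS$ there are $k$ and $L$ such that $\rk(k,L)=\rho(\cS)$ and both $m(n,k,L)$ and $\ex(n,K_k,\cB(k,L))$ are $\Theta(n^{\rho^*(\cS)})$.
\end{thm}

As in \cite{GP}, we treat the cliques as a family with restricted intersections. We then pass to a regular subfamily by the delta-system method, and analyze the structure that a large subfamily must have. In the last step we use entropy.

\section{Forbidding $B_{13,s}$ for $s\notin\{0,1,3\}$ and counting cliques}

This section contains the proof of Theorem \ref{thirteen}. We begin with the tools, the first of which is F\"uredi's structure theorem.

\begin{thm}[F\"uredi \cite{Fu}]\label{fur}
For every $k$ there is a $c_k>0$ with the following property. Every nonempty $k$-uniform family $\cF$ has a $k$-partite subfamily $\cF^*$, with parts $V_1,\dots,V_k$, such that $|\cF^*|\ge c_k|\cF|$ and the sets
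\[\{i: F\cap F'\cap V_i\ne\emptyset\},\qquad F,F'\in\cF^*,\]
form a family closed under intersection.
\end{thm}

A \textit{polymatroid} on a finite set $E$ is a monotone submodular function $f:2^E\to\mathbb R$ with $f(\emptyset)=0$. We call $f(A)$ the \textit{rank} of $A$, and write $f(A\mid B)=f(A\cup B)-f(B)$. If $(X_e)_{e\in E}$ are random variables with finite ranges, then their entropy function $A\mapsto H((X_e)_{e\in A})$ is a polymatroid. A polymatroid is \textit{almost entropic} if it is a limit of positive multiples of entropy functions.

The following translation is in the spirit of \cite{KT,ST}.

\begin{proposition}\label{entropy}
For $n>k$ there are a $(k,L)$-closure system $\cI$ and an almost entropic polymatroid $h$ on $[k]$ such that $h(\{x\})\le1$ for all $x$, $h(A)=h(\cl(A))$ for all $A$, and
\[c_k\,m(n,k,L)\le n^{h([k])}.\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{fur} to a largest $L$-intersecting family. The sets displayed there form a $(k,L)$-closure system $\cI$. Choose a member of $\cF^*$ uniformly at random, let $X_i$ be its vertex in $V_i$, and put $h(A)=H((X_i)_{i\in A})/\log n$. Then $h(\{x\})\le1$ and $|\cF^*|=n^{h([k])}$. Two members that agree in the parts indexed by $A$ also agree in those indexed by $\cl(A)$, so $h(A)=h(\cl(A))$.
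\end{proof}

We need two known ways to extend an almost entropic polymatroid. The first originates in the work of Zhang and Yeung \cite{ZY}, and the form below can be found in \cite{Y}.

\begin{lemma}[Copy lemma]\label{copy}
Let $f$ be almost entropic on $E$, let $B,C\subseteq E$ be disjoint, and let $C'$ be a new copy of $C$. Then $f$ has an almost entropic extension to $E\cup C'$ in which the natural bijection $B\cup C\to B\cup C'$ preserves ranks and $f(C'\mid E)=f(C'\mid B)$.
\end{lemma}

\begin{lemma}[Ahlswede--K\"orner lemma, see \cite{MMRV,BBFP}]\label{ak}
Let $f$ be almost entropic on $E$ and let $A,B,C\subseteq E$. Then $f$ has an almost entropic extension by one element $w$ such that $f(\{w\}\mid A\cup B)=0$ and $f(X\mid\{w\})=f(X\mid C)$ for $X\in\{A,B,A\cup B\}$.
\end{lemma}

We use geometric language and omit braces where convenient. A \textit{point} is an element of rank 1. The \textit{span} of $A$ is $\spn{A}=\{e: f(e\mid A)=0\}$, and it has the same rank as $A$. Submodularity gives the following facts.
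\begin{itemize}
\item[(F1)] If $A\subseteq\spn B$ and $f(A)=f(B)$, then $\spn A=\spn B$.
\item[(F2)] $f(\spn A\cap\spn B)\le f(A)+f(B)-f(A\cup B)$.
\item[(F3)] If $A\subseteq\spn B$, $e$ is a point and $f(e\mid B)=1$, then $f(e\mid A)=1$.
\end{itemize}

The next two lemmas are variants of the three-line intersection theorem and of the theorem of Desargues for almost entropic polymatroids, both of which appear in Yashfe \cite{Y}. We need the converse direction of Desargues' theorem, in a plane, and we will apply it to points created by earlier applications. We therefore give full proofs.

\begin{lemma}\label{three}
Let $f$ be almost entropic. Suppose that the sets $A,B,C$ have rank 2, the union of any two of them has rank 3, and the union of all three has rank 4. Then some almost entropic extension of $f$ has a point in $\spn A\cap\spn B\cap\spn C$.
\end{lemma}

\begin{proof}
Take $w$ from Lemma \ref{ak}. Then $f(w)=f(A\cup B)-f(A\cup B\mid w)=3-2=1$. Next, $f(A\cup\{w\})=f(w)+f(A\mid C)=2$, so $w\in\spn A$. Similarly $w\in\spn B$. Hence $w$ lies in $\spn{A\cup C}\cap\spn{B\cup C}$. This set contains $C$ and has rank at most 2 by (F2), so $w\in\spn C$.
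\end{proof}

Let $\cT$ be a Steiner triple system on a set $\Pi$. We call its triples \textit{lines}, and write $\overline{ab}$ for the line through $a$ and $b$. A \textit{triangle} is a triple that is not a line. The \textit{rank function} of $\cT$ is 0 on the empty set, 1 on singletons, 2 on pairs and lines, and 3 on all other subsets of $\Pi$. A \textit{model} of $\cT$ is an almost entropic polymatroid that extends this function. A point of a model is \textit{on} a line if it is in its span, and lines are \textit{concurrent} if some point of the model is on all of them. Two distinct lines span $\Pi$, so (F1) and (F2) give one more fact.
\begin{itemize}
\item[(F4)] If the points $x$ and $y$ are both on two given distinct lines, then $\spn x=\spn y$. In particular, $x$ and $y$ are on exactly the same lines.
\end{itemize}

\begin{lemma}\label{des}
Let $f$ be a model of $\cT$ and let $\Lambda$ be a line. Let $a_1a_2a_3$ and $b_1b_2b_3$ be disjoint triangles in $\Pi\setminus\Lambda$ with $\overline{a_1b_1}\ne\overline{a_2b_2}$. Suppose that $\overline{a_ia_j}$, $\overline{b_ib_j}$ and $\Lambda$ are concurrent for all $i\ne j$. Then $f$ extends to a model in which $\overline{a_1b_1}$, $\overline{a_2b_2}$ and $\overline{a_3b_3}$ are concurrent.
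\end{lemma}

\begin{proof}
Let $x_{ij}=x_{ji}$ be a point on $\overline{a_ia_j}$, $\overline{b_ib_j}$ and $\Lambda$. Put $B=\Lambda\cup\{x_{12},x_{13},x_{23}\}$, so that $f(B)=2$. Use Lemma \ref{copy} to add a copy $C'=\{c_1,c_2,c_3\}$ of $\{a_1,a_2,a_3\}$ over $B$. Then $f(B\cup\{c_i\})=f(B\cup C')=3$ and $f(\Pi\cup\{c_i\})=f(\Pi\cup C')=4$. Also, $B\cup\{a_i\}$ and $B\cup\{b_i\}$ both span $\Pi$. By (F3), adding $c_i$ to a subset of $\Pi$ raises the rank by 1, and so does adding $a_i$ or $b_i$ to a subset of $C'$.

By (F3) we have $f(a_i,x_{ij})=2$, so $a_j\in\spn{a_i,x_{ij}}$ by (F1). In the same way $b_j\in\spn{b_i,x_{ij}}$, and $c_j\in\spn{c_i,x_{ij}}$ holds in the copy.

Consider the three sets $\{a_i,c_i\}$, each of rank 2. The union $\{a_i,c_i,a_j,c_j\}$ lies in $\spn{a_i,c_i,x_{ij}}$ and contains $\{a_i,a_j,c_i\}$, so it has rank 3. The union of all three sets has rank 4. Lemma \ref{three} provides a point $o$ that lies in $\spn{a_i,c_i}$ for every $i$. Similarly, we obtain a point $o'$ that lies in $\spn{b_i,c_i}$ for every $i$.

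For $j\ne i$ we have $o\in\spn{a_j,c_j}$ and $f(a_j,c_j,a_i)=f(a_j,c_j,c_i)=3$. Thus $f(o,a_i)=f(o,c_i)=2$ by (F3), and $\spn{o,a_i}=\spn{o,c_i}=\spn{a_i,c_i}$ by (F1). The same holds with $o'$ and $b_i$ in place of $o$ and $a_i$. Therefore
\[\spn{o,o',c_i}=\spn{o,o',a_i,b_i}=\spn{a_i,b_i,c_i},\]
and this set has rank 3. In particular $f(o,o')=2$.

It follows that the sets $\{o,o'\}$, $\{a_1,b_1\}$, $\{a_2,b_2\}$ have rank 2 and that their pairwise unions have rank 3. The union of all three has the same span as $\Pi\cup\{c_1\}$, so it has rank 4. Lemma \ref{three} gives a point $z$ in the span of each of them. Finally, $z$ lies in $\spn\Pi\cap\spn{a_3,b_3,c_3}$, which contains $a_3$ and $b_3$ and has rank at most $3+3-4=2$. Hence $z$ is on $\overline{a_3b_3}$ as well.
\end{proof}

Up to isomorphism there are exactly two Steiner triple systems of order 13, see \cite{CR}. Let $\cT_1$ consist of the translates of $\{0,1,4\}$ and $\{0,2,7\}$ modulo 13:
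\begin{gather*}
\{0,1,4\},\ \{1,2,5\},\ \{2,3,6\},\ \{3,4,7\},\ \{4,5,8\},\ \{5,6,9\},\ \{6,7,10\},\\
\{7,8,11\},\ \{8,9,12\},\ \{0,9,10\},\ \{1,10,11\},\ \{2,11,12\},\ \{0,3,12\},\\
\{0,2,7\},\ \{1,3,8\},\ \{2,4,9\},\ \{3,5,10\},\ \{4,6,11\},\ \{5,7,12\},\ \{0,6,8\},\\
\{1,7,9\},\ \{2,8,10\},\ \{3,9,11\},\ \{4,10,12\},\ \{0,5,11\},\ \{1,6,12\}.
\end{gather*}
Let $\cT_2$ be obtained from $\cT_1$ by replacing
\[\{0,1,4\},\ \{0,2,7\},\ \{1,7,9\},\ \{2,4,9\}\quad\text{with}\quad\{0,1,7\},\ \{0,2,4\},\ \{1,4,9\},\ \{2,7,9\}.\]

These are the two systems, since they are not isomorphic. To see this, let $G_{x,y}$ be the graph on the ten points outside $\overline{xy}$ in which $uv$ is an edge if $\{x,u,v\}$ or $\{y,u,v\}$ is a line. Every line of $\cT_1$ is rotated by an automorphism of the form $x\mapsto3x+c$, so its three pairs give isomorphic graphs. In $\cT_2$ this fails for the line $\{0,1,7\}$. Indeed, $G_{0,1}$ contains the 4-cycle $3,8,6,12$, whereas $G_{1,7}$ is the 10-cycle $2,5,12,6,10,11,8,3,4,9$.

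\begin{proposition}\label{nomodel}
Neither $\cT_1$ nor $\cT_2$ has a model.
\end{proposition}

\begin{proof}
Suppose that one of them has a model. We start with two applications of Lemma \ref{des} that are valid in both systems.

Take $\Lambda=\{4,6,11\}$, $(a_1,a_2,a_3)=(0,5,8)$ and $(b_1,b_2,b_3)=(1,10,12)$. Corresponding sides meet on $\Lambda$, as shown by the pairs of lines
\[\{0,5,11\},\{1,10,11\};\qquad\{0,6,8\},\{1,6,12\};\qquad\{4,5,8\},\{4,10,12\}.\]
So in an extension there is a point $p$ on the lines $\overline{0\,1}$, $\{3,5,10\}$ and $\{8,9,12\}$.

Next take $\Lambda=\{1,6,12\}$, $(a_1,a_2,a_3)=(11,4,10)$ and $(b_1,b_2,b_3)=(8,0,3)$. This time the pairs of corresponding sides are
\[\{4,6,11\},\{0,6,8\};\qquad\{1,10,11\},\{1,3,8\};\qquad\{4,10,12\},\{0,3,12\}.\]
So in a further extension there is a point $q$ on the lines $\{7,8,11\}$, $\overline{0\,4}$ and $\{3,5,10\}$.

In $\cT_1$, both $p$ and $q$ are on $\{0,1,4\}$ and on $\{3,5,10\}$. By (F4), $p$ is also on $\{7,8,11\}$. Now $p$ and $8$ are both on $\{7,8,11\}$ and on $\{8,9,12\}$. By (F4) again, $8$ is on $\{3,5,10\}$, which is false.

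In $\cT_2$, we have $\overline{0\,1}=\{0,1,7\}$ and $\overline{0\,4}=\{0,2,4\}$. We apply Lemma \ref{des} a third time, with $\Lambda=\{3,5,10\}$, $(a_1,a_2,a_3)=(7,0,4)$ and $(b_1,b_2,b_3)=(9,8,11)$. The pairs of corresponding sides are
\[\{0,1,7\},\{8,9,12\};\qquad\{3,4,7\},\{3,9,11\};\qquad\{0,2,4\},\{7,8,11\},\]
and they meet $\Lambda$ at $p$, $3$ and $q$, respectively. We obtain a point on the lines $\{2,7,9\}$, $\{0,6,8\}$ and $\{4,6,11\}$. The last two contain $6$, so (F4) puts $6$ on $\{2,7,9\}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thirteen}]
Suppose that the upper bound fails for every $\varepsilon>0$. Then there are $n_j\to\infty$ with $m(n_j,13,\{0,1,3\})>n_j^{3-1/j}$. Let $\cI_j$ and $h_j$ be given by Proposition \ref{entropy}. Passing to a subsequence, we may assume that $\cI_j=\cI$ is constant and that $h_j$ converges to a polymatroid $f$. Then $f$ is almost entropic, $f([13])\ge3$, every singleton has rank at most 1, and $f(A)=f(\cl(A))$ for all $A$.

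A pair has rank at most 2, so its closure is not $[13]$ and is therefore a triple. Two closed triples intersect in a closed set, so they cannot share exactly two elements. Hence the closed triples form a Steiner triple system $\cT$.

Every triangle of $\cT$ has closure $[13]$, so it has rank 3, and $f([13])=3$. Every singleton and every pair is contained in a triangle, so these have rank 1 and 2, respectively. A line is the closure of a pair and has rank 2. Every larger set contains a triangle and has rank 3. Thus $f$ is a model of $\cT$, contradicting Proposition \ref{nomodel}.

For the lower bound, fix a Steiner triple system on a 13-set $\Pi$ and a prime $q\ge5$. For each $x\in\Pi$, assign pairwise independent linear forms $\lambda_{x,\Lambda}$ on $\mathbb F_q^2$ to the six lines $\Lambda$ through $x$. To each $v=(v_x)_{x\in\Pi}\in(\mathbb F_q^2)^{13}$ we associate a 13-subset of $\Pi\times\mathbb F_q^{12}$, whose element over $y\in\Pi$ is $(\lambda_{x,\overline{xy}}(v_x))_{x\ne y}$.

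For distinct $v$ and $v'$, the set of those $y$ over which the two sets agree is an intersection of sets $P_x$, $x\in\Pi$. Here $P_x=\Pi$ if $v_x=v'_x$, and otherwise $P_x$ is $\{x\}$ or a line through $x$. So the intersection has size 0, 1 or 3. We have found $q^{26}$ sets on $13q^{12}$ vertices, and Bertrand's postulate gives the bound for all large $n$.
\end{proof}

\section{Forbidding many generalized books and counting large cliques}

Here we prove Theorems \ref{cover} and \ref{pairs}. The construction generalizes that of Frankl \cite{F86}, which corresponds to the family of all $d$-subsets of a set. The main work is in the upper bound, because a $(k,L)$-closure system need not resemble the one in the construction. We handle this by a leading term argument, similar in spirit to the lexicographic argument of Gyarmati, Matolcsi and Ruzsa \cite{GMR} for sumsets.

We first collect some facts about a closure system $\cI$ on $[k]$. Write $Y\vee Z=\cl(Y\cup Z)$. For $Y\in\cI$, define $e_Y:\cI\to\{0,1\}$ by letting $e_Y(B)=1$ if and only if $Y\subseteq B$. Then $e_Ye_Z=e_{Y\vee Z}$. By M\"obius inversion, every integer-valued function on $\cI$ is a unique integer combination of the functions $e_Y$. For the function $B\mapsto|B|$, the coefficient of $e_Y$ is the number of elements $x$ with $\cl(\{x\})=Y$. Finally, if $\varphi$ is any such function and $D$ is closed, then $B\mapsto\varphi(B\cap D)$ is a combination of functions $e_Y$ with $Y\subseteq D$.

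\begin{proof}[Proof of Theorem \ref{cover}]
We may assume that $\emptyset\notin\cS$ and that $\cS$ contains all nonempty subsets of its members, as this changes neither $\rho=\rho(\cS)$ nor $\rho^*=\rho^*(\cS)$. By linear programming duality, $\rho^*$ is the maximum of $\sum_{i=1}^pa_i$ subject to
\begin{equation}\label{lp}
a_i\ge0\ \text{ for all }i\in[p],\qquad\sum_{i\in S}a_i\le1\ \text{ for all }S\in\cS.
\end{equation}

List the members of $\cS$ as $S_1,\dots,S_t$, with $S_i=\{i\}$ for $i\le p$. Take distinct odd primes $\pi_1,\dots,\pi_t$ and put $w_j=2^{c(t-j)}\prod_{l\ne j}\pi_l$, where the integer $c$ is so large that
\[w_j>4\sum_{l>j}w_l\qquad\text{for every }j.\]
Note that $\pi_j$ divides $w_l$ if and only if $l\ne j$. For $J\subseteq[p]$, let $w(J)$ be the sum of the $w_j$ with $S_j\subseteq J$. We set
\[k=w([p]),\qquad L=\{w(J):J\subsetneq[p]\}.\]

We start with the lower bounds. Let $(a_i)$ be optimal in (\ref{lp}), and let $Q_i$ be a set of size $\lfloor(n/k)^{a_i}\rfloor$. For each $j$, take $w_j$ disjoint copies of $\prod_{i\in S_j}Q_i$. This gives $k$ classes, each with at most $n/k$ vertices. Join two vertices from different classes if they agree in all their common coordinates.

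A $k$-clique of this graph has one vertex in each class, and these vertices are the restrictions of a single word in $\prod_{i=1}^pQ_i$. Conversely, every word gives a $k$-clique. If two distinct words agree exactly on $J$, then their cliques share $w(J)\in L$ vertices. Hence $\ex(n,K_k,\cB(k,L))=\Omega(n^{\rho^*})$.

To bound the rank from below, give $w_j$ elements of $[k]$ the type $S_j$, for each $j$. For $J\subseteq[p]$, declare the set of elements whose type is contained in $J$ to be closed. This is a $(k,L)$-closure system, and a set has closure $[k]$ if and only if the types of its elements cover $[p]$. So $\rk(k,L)\ge\rho$.

For the upper bounds, let $\cI$ be an arbitrary $(k,L)$-closure system. For each $B\in\cI$ fix a set $J(B)\subseteq[p]$ with $|B|=w(J(B))$. Observe that $J(B)=[p]$ if and only if $B=[k]$. Let $\varphi_j(B)=1$ if $S_j\subseteq J(B)$, and $\varphi_j(B)=0$ otherwise. Then
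\begin{equation}\label{size}
|B|=\sum_{j=1}^tw_j\varphi_j(B)\qquad\text{and}\qquad\varphi_j=\prod_{i\in S_j}\varphi_i.
\end{equation}

\begin{clm}\label{triangular}
Let $D_0=\cl(\emptyset)$. There are closed sets $Z_1,\dots,Z_p$ such that, with $D_i=D_{i-1}\vee Z_i$, one of the following holds for each $i\in[p]$:

(a) $Z_i=D_0$, and $\varphi_i(B)=\varphi_i(B\cap D_{i-1})$ for all $B\in\cI$;

(b) $Z_i\not\subseteq D_{i-1}$, and $\varphi_i(B)=e_{Z_i}(B)+\varphi_i(B\cap D_{i-1})$ for all $B\in\cI$.

\noindent Moreover, $D_p=[k]$.
\end{clm}

\begin{proof}[Proof of Claim.]
Either alternative implies that $\varphi_i(B)=\varphi_i(B\cap D)$ for every closed $D\supseteq D_i$. Suppose that $Z_1,\dots,Z_{i-1}$ have been found. Put $D=D_{i-1}$ and $g(B)=\varphi_i(B)-\varphi_i(B\cap D)$. Subtract the first identity of (\ref{size}) for $B\cap D$ from the one for $B$. The terms with $j<i$ cancel, and we get
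\[\bigl|\,|B\setminus D|-w_ig(B)\,\bigr|<w_i/4.\]
It follows that $g(B)\in\{0,1\}$, that $g(B)=1$ if and only if $|B\setminus D|>w_i/4$, and that $|[k]\setminus D|<5w_i/4$.

In particular, $g$ is monotone. If $g(B)=g(B')=1$, then
\[|(B\cap B')\setminus D|>\tfrac34w_i+\tfrac34w_i-\tfrac54w_i=\tfrac14w_i,\]
so $g(B\cap B')=1$. Therefore either $g$ is identically 0, which gives (a), or $g=e_{Z_i}$, where $Z_i$ is the smallest closed set with $g(Z_i)=1$. The latter gives (b), since $g$ vanishes on the closed subsets of $D$.

Finally, $\varphi_i(D_p)=\varphi_i([k])=1$ for every $i\in[p]$. Thus $J(D_p)=[p]$ and $D_p=[k]$.
\end{proof}

\begin{clm}\label{onepoint}
For every $S\in\cS$ there is a set $P_S\subseteq[k]$ with at most one element such that $D_i\subseteq D_{i-1}\vee P_S$ for all $i\in S$.
\end{clm}

\begin{proof}[Proof of Claim.]
We build a subset $S'$ of $S$ by examining the elements $i\in S$ in decreasing order. We put $i$ into $S'$ if
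\begin{equation}\label{greedy}
Z_i\not\subseteq D_{i-1}\vee\bigvee_{l\in S',\,l>i}Z_l.
\end{equation}
Let $W=\bigvee_{i\in S'}Z_i$. For every $i\in S$, whether it was chosen or not, we have $Z_i\subseteq D_{i-1}\vee W$ and hence $D_i\subseteq D_{i-1}\vee W$. If $S'$ is empty, we can take $P_S=\emptyset$. Otherwise $S'=S_j$ for some $j$, and it suffices to show that $W$ is the closure of one element.

Every $i\in S'$ satisfies (b), so $\varphi_i$ is the sum of the \textit{leading term} $e_{Z_i}$ and a combination of functions $e_Y$ with $Y\subseteq D_{i-1}$. Expand the product $\varphi_j=\prod_{i\in S'}\varphi_i$. The product of the leading terms is $e_W$. In any other term of the expansion, let $i$ be the largest index whose factor is not the leading one. The factors with index at most $i$ involve only subsets of $D_{i-1}$. So this term is a multiple of some $e_Y$, with $Y$ contained in the right hand side of (\ref{greedy}). Then $Z_i\not\subseteq Y$, and thus $Y\ne W$.

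Consequently, the coefficient of $e_W$ in $\varphi_j$ is 1. By (\ref{size}), the coefficient of $e_W$ in $B\mapsto|B|$ is congruent to $w_j$ modulo $\pi_j$, so it is not zero. This means that $\cl(\{x\})=W$ for some $x$.
\end{proof}

Take $\rho$ members $S$ of $\cS$ that cover $[p]$. By Claim \ref{onepoint} and induction on $i$, the closure of the union of the corresponding sets $P_S$ contains every $D_i$, so it is $[k]$. Hence $\cI$ has rank at most $\rho$. As $\cI$ was arbitrary, $\rk(k,L)=\rho$.

Now let $\cI$ and $h$ be given by Proposition \ref{entropy}, and put $a_i=h(D_i)-h(D_{i-1})\ge0$. Since $h(D_0)=0$ and $D_p=[k]$, we have $\sum_ia_i=h([k])$. Fix $S\in\cS$ and let $u_i=h(P_S\mid D_i)$. By submodularity, $1\ge u_0\ge u_1\ge\dots\ge u_p=0$. For $i\in S$, Claim \ref{onepoint} gives $h(P_S\cup D_{i-1})=h(P_S\cup D_i)$, that is, $u_{i-1}-u_i=a_i$. Therefore $\sum_{i\in S}a_i\le1$.

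We have shown that $(a_i)$ satisfies (\ref{lp}), so $h([k])\le\rho^*$ and $m(n,k,L)=O(n^{\rho^*})$. Together with (\ref{bridge}) and the construction, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Theorem \ref{cover}, it is enough to find a family with $\rho=r$ and $\rho^*=\alpha$. Write $\alpha=s/d$, and let $\cS_1$ consist of all $d$-subsets of an $s$-set. Then $\rho^*(\cS_1)=\alpha$ and $\rho(\cS_1)=\lceil\alpha\rceil\le r$.

Choose $N\ge r$ with $N/(N-r+1)\le\alpha$. The ground set of $\cS_2$ is the set of all $(r-1)$-subsets of $[N]$. For each $x\in[N]$, the family $\cS_2$ has one member, which consists of the subsets that avoid $x$. Any $r$ members cover the ground set and no $r-1$ members do, so $\rho(\cS_2)=r$. Every element lies in $N-r+1$ of the $N$ members, so $\rho^*(\cS_2)\le\alpha$.

Place the two families on disjoint ground sets, and let $\cS=\{S\cup S':S\in\cS_1,\ S'\in\cS_2\}$. A cover or fractional cover by $\cS$ induces one on each of the two ground sets, so $\rho(\cS)\ge r$ and $\rho^*(\cS)\ge\alpha$. Pairing the members of two covers, with repetition if necessary, gives $\rho(\cS)\le r$. Finally, take fractional covers $(y_S)$ by $\cS_1$ and $(y'_{S'})$ by $\cS_2$, both of total weight exactly $\alpha$. The weights $y_Sy'_{S'}/\alpha$ form a fractional cover by $\cS$ of total weight $\alpha$.
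\end{proof}

\end{document}
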